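\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\newtheorem{claim}{Claim}
\newtheorem*{stat}{\name}
\newcommand{\name}{}
\newenvironment{all}[1]{\renewcommand{\name}{#1}\begin{stat}}{\end{stat}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\Idc}{Id_c}
\DeclareMathOperator{\Conc}{Con_c}
\DeclareMathOperator{\im}{im}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\xf}{\boldsymbol{f}}
\newcommand{\jz}{\ensuremath{\langle\vee,0\rangle}}
\newcommand{\jzu}{\ensuremath{\langle\vee,0,1\rangle}}

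\begin{document}

\title[Ideal lattices]{Ideal lattices of dimension groups\\
and of $*$-regular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The finitely generated ideals of a von~Neumann regular ring $R$ form a
distributive \jz-semilattice $\Idc R$. The same is true for a dimension
group $G$. By Bergman's theorem \cite{Be,GW}, every countable distributive
\jz-semilattice comes from a locally matricial algebra, and hence from a
dimension group. In cardinality $\aleph_2$, some distributive semilattices
come from no regular ring at all \cite{W99}. The remaining cardinality,
$\aleph_1$, is the subject of the \emph{compact ideal representation
problem}, for which J.~T\r uma and F.~Wehrung developed their lifting
theorems in~\cite{TW}. Two results of Wehrung describe what is known there.

\begin{theorem}[\cite{W00}]\label{T:W00}
Every distributive \jz-semilattice with at most $\aleph_1$ elements is
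isomorphic to $\Idc R$ for a regular ring $R$.
\end{theorem}

\begin{theorem}[\cite{W04}]\label{T:W04}
There is a distributive \jzu-semilattice $S_{\omega_1}$ with $\aleph_1$
elements that is the compact ideal semilattice of no dimension group, and
of no regular ring of finite stable rank.
\end{theorem}

So some features of Bergman's rings must be given up at $\aleph_1$, and we
ask which. Over $\QQ$, these rings have two features that the rings of
Theorem~\ref{T:W00} are not built to have. The first is finiteness: no
nonzero finitely generated projective module over a factor ring contains
two independent copies of itself. The second is that they are
\emph{$*$-regular}: they have an involution for which $x^*x=0$ implies
$x=0$. In the unital case this makes the lattice of principal right ideals
a modular ortholattice.

We prove that the first feature accounts for the whole obstruction, and
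that the second can always be kept. Call a commutative monoid
\emph{non-paradoxical} if $2x\leq x+y$ implies that $x$ lies below a
multiple of~$y$.

\begin{all}{Theorem~\ref{T:Dim}}
A distributive \jz-semilattice with at most $\aleph_1$ elements is the
compact ideal semilattice of a dimension group if and only if it is the
maximal semilattice quotient of a non-paradoxical conical refinement monoid.
\end{all}

Thus, up to $\aleph_1$, every regular ring with the finiteness property
above has the ideal lattice of a locally matricial algebra. This applies to
all strongly separative regular rings. The criterion is not internal to the
semilattice; see Problem~\ref{Pb:Int}. Our main result gives a positive
solution of the representation problem for rings with involution.

\begin{all}{Theorem~\ref{T:Rep}}
Every distributive \jz-semilattice $S$ with at most $\aleph_1$ elements is
isomorphic to $\Idc R$ for a $*$-regular $\QQ$-algebra $R$, which is unital
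if $S$ has a largest element.
\end{all}

The bound is optimal by \cite{W99}. It follows that every distributive
algebraic lattice with compact unit and at most $\aleph_1$ compact elements
is the congruence lattice of a modular ortholattice
(Corollary~\ref{C:MOL}). We obtain these results from a lifting theorem,
Theorem~\ref{T:Lift}. It shows that the one-dimensional lifting asked about
in \cite[Problem~4]{TW}, which fails for dimension groups, becomes possible
when the target is allowed to be $*$-regular.

There are two difficulties. The first is to find building blocks. By
Theorem~\ref{T:W04} we need $*$-regular rings of infinite stable rank,
whereas D.~Handelman asked whether all $*$-regular rings are unit-regular
\cite[Problem~48]{Go}; so Theorem~\ref{T:Rep} entails a negative answer.
P.~Ara and P.~Menal \cite{AM} proved that $x^*x=1$ implies $xx^*=1$ in
every $*$-regular ring. A proof of direct finiteness for $*$-regular rings
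of operators was published in \cite{He19} and later withdrawn \cite{He25}.
A directly infinite example is proposed in \cite{He24}, but that ring maps
onto a ring of Laurent polynomials, so it is not regular.

The second difficulty is to control the ideals through $\omega_1$
extensions. The proof of Theorem~\ref{T:W00} does this by amalgamating
regular algebras, and with an involution even matricial algebras cannot be
amalgamated (Section~\ref{S:Ex}). We borrow from \cite{TW} the idea of
choosing one side of each square \emph{generic}, although our generic maps
are of a quite different nature. In Sections~\ref{S:Links}
and~\ref{S:Gen} we show how to make two given projections of a $*$-regular
ring of operators equivalent, in a way that can be repeated over any
suitable larger ring. Section~\ref{S:Amalg} derives the amalgamation that
is needed in Section~\ref{S:Lift}. These sections do not depend on
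Section~\ref{S:Dim}.

\section{Basic concepts}\label{S:Basic}

We follow \cite{TW} for dimension groups and semilattices, and \cite{Go}
for regular rings. In a commutative monoid $M$, we write $x\leq y$ if
$x+z=y$ for some $z$, and $x\propto y$ if $x\leq ny$ for some positive
integer $n$. Identifying $x$ and $y$ whenever $x\propto y\propto x$ gives
the \emph{maximal semilattice quotient} $\nabla(M)$; the class of $x$ is
$[x]$. The monoid is \emph{conical} if $x+y=0$ implies $x=0$.

For a partially ordered abelian group $G$ we have $\Idc G\cong\nabla(G^+)$.
For a regular ring $R$, the monoid $\cV(R)$ of isomorphism classes of
finitely generated projective modules is a conical refinement monoid, and
$\Idc R\cong\nabla(\cV(R))$ by \cite[Proposition~7.3]{GW}. The functors
$\Idc$ and $\nabla$ preserve direct limits. By Pudl\'ak's lemma \cite{Pu},
every finite subset of a distributive \jz-semilattice lies in a finite
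distributive \jz-subsemilattice.

A \emph{projection} is a self-adjoint idempotent. In a $*$-regular ring,
every principal right ideal is generated by a unique projection.

A \emph{Euclidean space} is a $\QQ$-vector space of at most countable
dimension with a positive definite symmetric bilinear form. We let $\Omega$
be the Euclidean space with a countably infinite orthonormal basis. Every
Euclidean space embeds isometrically into $\Omega$, by the Gram--Schmidt
process and the four square theorem.

An \emph{operator} is a linear map between Euclidean spaces that has an
adjoint. A subspace $U$ is \emph{closed} if $U^{\perp\perp}=U$.
Intersections of closed subspaces are closed, and so are their preimages
under operators. If $U$ is closed, then so is $U+\QQ v$. Indeed, if
$v\notin U$, pick $z\in U^\perp$ with $\ip vz=1$; for
$x\in(U+\QQ v)^{\perp\perp}$ the vector $x-\ip xzv$ is orthogonal to
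$U^\perp$.

An operator $m$ is \emph{normally solvable} if $\im m$ and $\im m^*$ are
both closed. In that case the equation $mw=v$ has a solution exactly when
$v\perp\ker m^*$.

\begin{lemma}\label{L:NS}
Let $m$ be an operator.
\begin{enumerate}
\item If $mm'm=m$ for some operator $m'$, then $m$ is normally solvable.
\item If $m$ is normally solvable, then so is its sum with any operator of
finite rank.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry it is enough to treat the ranges and not those of the adjoints.
In (1), $\im m=\ker(1-mm')$. In (2) we may assume that the added operator
is $x\mapsto\ip xuv$. The range of the sum contains $m(u^\perp)$ with
codimension at most one, so it suffices that $m(u^\perp)$ be closed. If
$u=m^*z$, then $m(u^\perp)=\im m\cap z^\perp$. If $u$ is not in
$\im m^*=(\ker m)^\perp$, then $m(u^\perp)=\im m$.
\end{proof}

A \emph{represented ring} is a pair $(A,V)$, where $V$ is a nonzero
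Euclidean space and $A$ is a countable regular ring of operators on $V$
that contains the scalars and is closed under adjoints. Such a ring is
$*$-regular. Matrices over a regular ring have quasi-inverses
\cite[Theorem~1.7]{Go}, so all matrices over $A$ are normally solvable.

\section{Dimension groups from non-paradoxical monoids}\label{S:Dim}

A \emph{V-measure} from a ring of sets $\cB$ to a commutative monoid $M$ is
a finitely additive map $\mu$ that vanishes exactly at $\varnothing$ and
has the following property: if $\mu(c)=x+y$, then $c$ is the disjoint union
of two members of $\cB$ with measures $x$ and $y$. H.~Dobbertin \cite{Do}
proved that if $M$ is a conical refinement monoid with $|M|\leq\aleph_1$,
then every element of $M$ is the total mass of an $M$-valued V-measure on
some Boolean algebra.

Apply this to the element $\infty$ of the conical refinement monoid
$M\cup\{\infty\}$, and keep the sets of finite measure. We get a
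\emph{surjective} V-measure $\mu\colon\cB\to M$. Passing to a subring, we
may assume that $|\cB|\leq\aleph_1$.

Until Theorem~\ref{T:Dim}, we fix such $M$ and $\mu$, and we assume that
$M$ is non-paradoxical and uniquely divisible. So the nonnegative rationals
act on $M$. All scalars below are rational.

\begin{lemma}\label{L:Canc}
Let $0<\theta<\theta'<1$. If $x+z\leq\theta(y+z)$ in $M$, then $z\propto y$
and $x\leq\theta'y$.
\end{lemma}

\begin{proof}
Iterating $z\leq\theta z+y$, we get $z\leq\frac12z+ky$ for some $k$. Since
$M$ is non-paradoxical, $z\leq ly$ for some $l$. From $x+z\leq\theta y+z$
we get, by induction, $nx+z\leq n\theta y+z$. Hence
$x\leq(\theta+l/n)y$ for all $n\geq1$.
\end{proof}

Let $G$ be the vector space spanned by the indicator functions of the
members of~$\cB$. For $f\in G$, let $f^+$ and $f^-$ be the pointwise
positive and negative parts. A pointwise nonnegative
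$f=\sum\alpha_i1_{b_i}$, with the $b_i$ disjoint and nonempty, has an
integral $\int f=\sum\alpha_i\mu(b_i)$ in $M$, and the integral is
additive. Put
\[
P=\Bigl\{f\in G\Bigm|\textstyle\int f^-\leq\theta\int f^+
\text{ for some }\theta\text{ with }0<\theta<1\Bigr\}.
\]

\begin{lemma}\label{L:Cone}
The set $P$ is the positive cone of a directed vector space ordering
of~$G$, and $\nabla(P)\cong\nabla(M)$.
\end{lemma}

\begin{proof}
Suppose that $f=g-h$, where $g$, $h$ are pointwise nonnegative and
$\int h\leq\theta\int g$ with $0<\theta<1$. We have $g=f^++c$ and $h=f^-+c$
with $c$ nonnegative. So Lemma~\ref{L:Canc} gives $f\in P$ and
$[\int f^+]=[\int g]$.

It follows that $P$ is closed under addition and that
$\sigma(f)=[\int f^+]$ defines a homomorphism $\sigma\colon P\to\nabla(M)$.
Only $0$ is sent to $0$, so $P\cap(-P)=\{0\}$. As $P$ contains all
nonnegative functions, $G$ is directed and $\sigma$ is onto.

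Finally let $f,g\in P$ with $\sigma(f)\leq\sigma(g)$, say
$\int f^+\leq l\int g^+$ and $\int g^-\leq\theta\int g^+$. Then
$\int(ng^-+f^+)\leq(\theta+l/n)\int(ng^++f^-)$. By the first paragraph,
$ng-f\in P$ for large $n$. So $\sigma$ induces an isomorphism.
\end{proof}

A \emph{cluster} consists of finitely many disjoint sets
$b_1,\dots,b_r\in\cB$, with $r\geq1$, a nonzero element $z\in M$, and
positive scalars $\alpha_i$ with $\mu(b_i)=\alpha_iz$. If $f$ is constant
on each $b_i$, its \emph{mass} on the cluster is
$\ell(f)=\sum\alpha_if(b_i)$. A finite family of mutually disjoint clusters
\emph{carries} $f$ if $f$ is a linear combination of the indicator
functions of their sets. It is \emph{adapted} to $f$ if, in addition, on
each cluster $f$ either vanishes or has positive mass.

The next lemma is in the tradition of the Shen criterion \cite{EHS}.
Compare the triangle lemma for cones of traces in \cite{MR}.

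\begin{lemma}\label{L:Adapt}
For every finite subset of $P$, there is a family of clusters adapted to
all its members.
\end{lemma}

\begin{proof}
Start with clusters of one set each that carry all the given functions. We
improve the family by the following operation. Let the $k$-th cluster have
element $z_k$ and mass $\ell_k$, and suppose that
$z_k=\sum_j\beta_{kj}t_j$ with $\beta_{kj}\geq0$ and $t_j\in M$. Split
each set of the $k$-th cluster, of measure $\alpha z_k$, into pieces of
measures $\alpha\beta_{kj}t_j$. The nonempty pieces with a given $j$, if
there are any, form a new cluster with element $t_j$. On the functions
carried so far, its mass is $\sum_k\beta_{kj}\ell_k$. So the operation
preserves adaptedness, and it is enough to treat one function $f$.

Let $\int f^-\leq\theta\int f^+$, choose $\rho$ with $\theta<\rho<1$, and
put $\gamma_k=\ell_k(\rho f^+-f^-)$. We have
$\sum_k\ell_k(f^-)z_k\leq(\theta/\rho)\sum_k\rho\ell_k(f^+)z_k$.
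By Lemma~\ref{L:Canc},
\[
\sum_{\gamma_k<0}|\gamma_k|z_k\leq\sum_{\gamma_l>0}\gamma_lz_l.
\]
Refinement gives elements $t_{kl}$, $t_l$ such that
$|\gamma_k|z_k=\sum_lt_{kl}$ when $\gamma_k<0$, and
$\gamma_lz_l=t_l+\sum_kt_{kl}$ when $\gamma_l>0$. Apply the operation to
these equations, leaving the clusters with $\gamma_k=0$ unchanged. On every
resulting cluster, $\rho f^+-f^-$ has mass $0$ or $1$. Since $\rho<1$, the
new family is adapted to $f$.
\end{proof}

\begin{theorem}\label{T:Dim}
Let $S$ be a distributive \jz-semilattice with $|S|\leq\aleph_1$, and let
$K$ be a field. The following are equivalent.
\begin{enumerate}
\item $S\cong\Idc G$ for a dimension group $G$.
\item $S\cong\Idc R$ for a locally matricial $K$-algebra $R$.
\item $S\cong\Idc R$ for a regular ring $R$ with $\cV(R)$ non-paradoxical.
\item $S\cong\nabla(M)$ for a non-paradoxical conical refinement monoid $M$.
\end{enumerate}
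\end{theorem}

\begin{proof}
Cancellative monoids are non-paradoxical, so (1)$\Rightarrow$(4) and
(2)$\Rightarrow$(3). Clearly (3)$\Rightarrow$(4).

Assume (4). Replacing $M$ by an elementary submonoid that meets every class
$[x]$, we may suppose that $|M|\leq\aleph_1$. Next replace $M$ by the direct
limit of copies of $M$ along multiplication by $2,3,4,\dots$. This keeps
all the hypotheses and makes $M$ uniquely divisible. So we can form $G$ and
$P$ as above.

Consider an equation $f_0+f_1=g_0+g_1$ in $P$, and a family of clusters
adapted to its four terms. For each cluster, order the span of its
indicator functions by the cone $\{0\}\cup\{f\mid\ell(f)>0\}$. This cone is
contained in $P$, because $\int f^\pm=\ell(f^\pm)z$. The ordering has
interpolation: if no lower element equals an upper one, any element of
intermediate mass will do. Hence the equation can be refined on each
cluster, and therefore in $P$. By Lemma~\ref{L:Cone}, $G$ is a dimension
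group with $\Idc G\cong S$, which is (1).

Moreover $|G|\leq\aleph_1$. By \cite{GH}, every dimension group with
order-unit and at most $\aleph_1$ elements is $K_0$ of a locally matricial
$K$-algebra. Apply this to $\QQ\times_{\mathrm{lex}}G$, and take the ideal
that corresponds to $G$. This gives (2).
\end{proof}

If $2x\leq x+y$, then $(k+1)x\leq x+ky$ for all $k$. If $x$ has stable rank
at most $k$ in the sense of \cite{W04}, it follows that $x\leq ky$. So the
theorem applies whenever all elements of $M$ have finite stable rank, and
in particular when $M$ is strongly separative.

\section{Links between projections}\label{S:Links}

In this section $(A,V)$ is a represented ring and $e$, $f$ are nonzero
projections of~$A$. We let $A$ act on $H=V\otimes\Omega$ through the first
factor. The spaces $E=eH$ and $F=fH$ are infinite-dimensional.

\begin{definition}
A \emph{link} is an operator $y=fye$ on $H$ such that $y\colon E\to F$ and
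$y^*\colon F\to E$ are bijective. A \emph{germ} is a pair of injective
linear maps $g\colon E_0\to F$ and $g'\colon F_0\to E$, defined on
finite-dimensional subspaces $E_0\subseteq E$ and $F_0\subseteq F$, such
that
\[
\ip{g\xi}\eta=\ip\xi{g'\eta}\qquad\text{for all }\xi\in E_0,\ \eta\in F_0.
\]
The link $y$ \emph{extends} this germ if $y$ extends $g$ and $y^*$ extends
$g'$. A set of germs is \emph{dense} if every germ has an extension in it.
\end{definition}

\begin{lemma}\label{L:Dense}
Given countably many dense sets, every germ extends to a link that extends
some member of each of them.
\end{lemma}

\begin{proof}
To extend $g$ by $\xi\mapsto\eta$, we need $\xi\notin E_0$,
$\eta\notin gE_0$, and $\ip\eta\zeta=\ip\xi{g'\zeta}$ for all
$\zeta\in F_0$. For given $\xi$, these equations define a nonempty affine
subspace of finite codimension in $F$. For given $\eta$ they do the same in
$E$, because $g'$ is injective. So any vector of $E$ can be put into the
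domain of $g$, and any vector of $F$ into its range. The same holds for
$g'$, with $E$ and $F$ exchanged. Now take the union of an increasing
sequence of germs that meets these countably many requirements and the
given dense sets.
\end{proof}

\begin{lemma}\label{L:Room}
Let $X$ be a finite subset of $H$.
\begin{enumerate}
\item There is an $A$-linear isometric embedding $H\to H$ with range
orthogonal to~$X$.
\item Give $H^N$ the form $\frac1N\sum_i\ip{x_i}{x'_i}$. There is an
$A$-linear isometric embedding $H^N\to H$ that sends $(x,\dots,x)$ to $x$
for every $x\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $X\subseteq V\otimes\Omega_0$, where $\Omega_0$ is spanned by
finitely many basis vectors, and $\Omega_0^\perp\cong\Omega$. This gives
(1). For (2), send the diagonal copy of $\Omega_0$ in $\Omega^N$ to
$\Omega_0$, and embed its orthogonal complement into $\Omega_0^\perp$.
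\end{proof}

A \emph{pencil} of \emph{size} $p+p'$ is a formal expression
\[
m=a+\sum_{i=1}^pb_iyc_i+\sum_{i=1}^{p'}b'_iy^*c'_i,
\]
where $a$ is a $k\times l$ matrix over $A$, the $b_i=b_if$ and
$b'_i=b'_ie$ are columns over $A$, and the $c_i=ec_i$ and $c'_i=fc'_i$ are
rows over $A$. We abbreviate it to $a+byc+b'y^*c'$. Its adjoint
$m^*=a^*+c'^*yb'^*+c^*y^*b^*$ is a pencil of the same size. Substituting a
link gives an operator $m(y)\colon H^l\to H^k$.

A \emph{problem} is a quadruple $(m,v,u,\alpha)$ with $v\in H^k$,
$u\in H^l$, and $\alpha\in\QQ$. A germ $(g,g')$ \emph{solves} it if there
is $w\in H^l$ with $cw\in E_0^p$, $c'w\in F_0^{p'}$, and
\[
aw+bgcw+b'g'c'w=v,\qquad\ip wu=\alpha.
\]
A germ \emph{decides} $(m,v)$ if it solves $(m,v,0,0)$ or $(m^*,0,v,1)$.
For a link $y$ that extends such a germ, either $v\in\im m(y)$, or $v$ is
not orthogonal to $\ker m(y)^*$.

The following proposition is the key step. Its proof truncates the problem
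to finite dimension, as in Galerkin's method, and absorbs the truncation
error into the germ.

\begin{proposition}\label{P:Alt}
For every pencil $m$ and every $v\in H^k$, the germs that decide $(m,v)$
form a dense set.
\end{proposition}

\begin{proof}
We argue by induction on the size $n$ of $m$. Fix a germ $\gamma$, with
domains $E_0$ and $F_0$. By the induction hypothesis and
Lemma~\ref{L:Dense}, $\gamma$ extends to a link $y$ at which all pencils of
size less than $n$ are normally solvable.

Choose increasing sequences of finite-dimensional subspaces
$E_j\supseteq E_0$ and $F_j\supseteq F_0$, for $j\geq1$, with unions $E$
and $F$, such that $\ip{y\xi}\eta$ is a perfect pairing on each
$E_j\times F_j$. This is possible for the following reason. Given
finite-dimensional $E'$ and $F'$, first enlarge $F'$ to contain $yE'$. The
pairing then maps $E$ onto the dual of $F'$, injectively on $E'$, and we
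enlarge $E'$ to a complement of the kernel. Let $e_j$ and $f_j$, for
$j\geq0$, be the orthogonal projections of $H$ onto $E_j$ and $F_j$.

Call $w$ a \emph{$j$-solution} of a problem $(m,v,u,\alpha)$ if
$cw\in E_j^p$, $c'w\in F_j^{p'}$, $\ip wu=\alpha$, and
\begin{equation}\label{Eq:Err}
m(y)w+b\varepsilon+b'\varepsilon'=v
\end{equation}
for some $\varepsilon\in(F\cap F_j^\perp)^p$ and
$\varepsilon'\in(E\cap E_j^\perp)^{p'}$.

\begin{claim}\label{Cl:1}
For every $j\geq1$, one of the problems $(m,v,0,0)$ and $(m^*,0,v,1)$ has a
$j$-solution.
\end{claim}

\begin{proof}[Proof of Claim]
Let $T$ be the operator that sends $(w,\varepsilon,\varepsilon')$ to the
triple
\[
\bigl(aw+bye_jcw+b'y^*f_jc'w+b(1-f_j)\varepsilon+b'(1-e_j)\varepsilon',\
(1-e_j)cw,\ (1-f_j)c'w\bigr).
\]
It is the sum of a matrix over $A$ and an operator of finite rank, so it is
normally solvable by Lemma~\ref{L:NS}. If $(v,0,0)\in\im T$, the first
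problem has a $j$-solution. Otherwise there is
$(z,\delta,\delta')\in\ker T^*$ with $\ip zv=1$. Membership in this kernel
means that $b^*z\in F_j^p$, $b'^*z\in E_j^{p'}$, and
\[
m^*(y)z+c'^*(1-f_j)(\delta'-yb'^*z)+c^*(1-e_j)(\delta-y^*b^*z)=0.
\]
Since $c'^*=c'^*f$ and $c^*=c^*e$, the vector $z$ is a $j$-solution of the
second problem.
\end{proof}

It now suffices to prove the following.

\begin{claim}\label{Cl:2}
Let $(m,v,u,\alpha)$ be any problem whose pencil has size $n$. If it has a
$j$-solution $w_j$ for all $j$ in an infinite set $Z$, then some extension
of $\gamma$ solves it.
\end{claim}

\begin{proof}[Proof of Claim]
Let $\varepsilon_j$, $\varepsilon'_j$ be the error terms of $w_j$ in
\eqref{Eq:Err}.

\emph{Case 1. There is a nonzero row $\lambda\in\QQ^p$ with
$\lambda cw_j\in E_0$ for all $j\in Z$, or a nonzero $\lambda\in\QQ^{p'}$
with $\lambda c'w_j\in F_0$ for all $j\in Z$.}
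By symmetry, assume the former. After a change of basis in $\QQ^p$, which
does not alter $m(y)$, we have $c_1w_j\in E_0$ for all $j\in Z$. Fix a
nonzero $v_0\in H$ and put
\[
T'w=\bigl(m(y)w-b_1y(1-e_0)c_1w,\ (1-e_0)c_1w,\ \ip wuv_0\bigr).
\]
Up to an operator of finite rank, $T'$ is the value at $y$ of a pencil of
size $n-1$. Hence it is normally solvable. We have
\[
T'w_j=(v-b\varepsilon_j-b'\varepsilon'_j,\ 0,\ \alpha v_0).
\]
For any fixed $z\in H^k$ and all large $j$, the entries of $b^*z$ lie in
$F_j$ and those of $b'^*z$ lie in $E_j$. Then
$b\varepsilon_j+b'\varepsilon'_j$ is orthogonal to $z$. Therefore
$(v,0,\alpha v_0)$ is orthogonal to $(\im T')^\perp$, so it equals $T'w$
for some $w$. Thus $m(y)w=v$ and $\ip wu=\alpha$, and a large enough finite
part of $(y,y^*)$ is the required germ.

\emph{Case 2. There is no such $\lambda$.}
The subspaces $\{\lambda\mid\lambda cw_j\in E_0\}$ of $\QQ^p$ have zero
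intersection, and finitely many of them already do. The same is true on
the side of $c'$. Let $j_1,\dots,j_N\in Z$, with $N\geq1$, suffice for both.

We work in $H^N$, with the form of Lemma~\ref{L:Room}(2), and identify $H$
with the diagonal. Let $y$ act componentwise, and put
\[
w=(w_{j_1},\dots,w_{j_N}),\qquad
\widehat E=E_{j_1}\oplus\dots\oplus E_{j_N},\qquad
\widehat F=F_{j_1}\oplus\dots\oplus F_{j_N}.
\]
Then $\ip wu=\alpha$. Equation \eqref{Eq:Err} holds with errors whose
entries $\varepsilon^{(i)}\in F^N$ are orthogonal to $\widehat F$ and whose
entries $\varepsilon'^{(i)}\in E^N$ are orthogonal to $\widehat E$. By the
choice of the indices, the vectors $c_iw\in\widehat E$ are linearly
independent modulo $E_0$, and the vectors $c'_iw\in\widehat F$ are linearly
independent modulo $F_0$. So we can extend the two maps of $\gamma$
linearly by
\[
g(c_iw)=yc_iw+\varepsilon^{(i)},\qquad
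g'(c'_iw)=y^*c'_iw+\varepsilon'^{(i)}.
\]
The domain of $g$ lies in $\widehat E$, and $g-y$ takes values in
$\widehat F^\perp$. Since $\ip{y\xi}\eta$ is a perfect pairing on
$\widehat E\times\widehat F$, the map $g$ is injective. Similarly $g'$ is
injective, and on the two domains
$\ip{g\xi}\eta=\ip{y\xi}\eta=\ip\xi{g'\eta}$. By \eqref{Eq:Err},
$aw+bgcw+b'g'c'w=v$.

Now apply Lemma~\ref{L:Room}(2), with $X$ containing the entries of $u$ and
$v$ and bases of $E_0$, $F_0$, $yE_0$, and $y^*F_0$. It carries $(g,g')$ to
a germ in $H$ that extends $\gamma$ and solves the problem.
\end{proof}

Claims~\ref{Cl:1} and~\ref{Cl:2} complete the induction step.
\end{proof}

\section{Generic extensions}\label{S:Gen}

We keep the notation of Section~\ref{S:Links}.

\begin{definition}
A link $y$ is \emph{generic} if
\begin{itemize}
\item[(G1)] every pencil is normally solvable at $y$;
\item[(G2)] every germ is carried, by some $A$-linear isometric embedding
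$H\to H$, to a germ that $y$ extends.
\end{itemize}
\end{definition}

Generic links exist by Lemma~\ref{L:Dense}. Indeed, (G1) is secured by the
dense sets of Proposition~\ref{P:Alt}. For (G2), there are countably many
germs, and by Lemma~\ref{L:Room}(1) any germ can be extended by an
orthogonal copy of any other.

Fix a generic link $y$, and let $\Lambda$ be the ring generated by $A$,
$y$, and $y^*$. A subspace of $H^n$ is \emph{definable} if it has the form
$b(\ker a)$ for matrices $a$, $b$ over $\Lambda$. Equivalently, it is a
coordinate projection of the solution set of a finite homogeneous linear
system over $\Lambda$. Definable subspaces are closed under finite
intersections, sums, products, and coordinate projections. They are the
pp-definable subgroups of the model theory of modules, and
\eqref{Eq:Dual} below is an instance of elementary duality; see~\cite{Pr}.

\begin{lemma}\label{L:Split}
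If $U=b(\ker a)\subseteq H^n$ is definable, then
\begin{equation}\label{Eq:Dual}
U^\perp=\{x\in H^n\mid b^*x\in\im a^*\}
\end{equation}
is definable, and $H^n=U\oplus U^\perp$.
\end{lemma}

\begin{proof}
We first note that every matrix $s$ over $\Lambda$ is normally solvable.
Elementary row and column operations transform
$\left(\begin{smallmatrix}r+tt'&0\\0&1\end{smallmatrix}\right)$ into
$\left(\begin{smallmatrix}r&t\\-t'&1\end{smallmatrix}\right)$.
Repeating this (Higman's linearization \cite{Hi}), we find invertible
matrices $t$, $t'$ over $\Lambda$ such that $t(s\oplus1)t'$ is the value of
a pencil, where $1$ is an identity matrix. So (G1) applies.

In particular $(\ker a)^\perp=\im a^*$, which gives \eqref{Eq:Dual}.
Consider the self-adjoint matrix
$s=\left(\begin{smallmatrix}b^*b&a^*\\a&0\end{smallmatrix}\right)$.
If $(w,z)\in\ker s$, then $\ip{bw}{bw}=-\ip z{aw}=0$. Hence, for every
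$v\in H^n$, the vector $(b^*v,0)$ is orthogonal to $\ker s$. So it equals
$s(w,z)$ for some $w$, $z$, and then $bw\in U$ and $v-bw\in U^\perp$.
\end{proof}

\begin{proposition}\label{P:Ext}
Let $B$ be the set of linear maps $H\to H$ with definable graph. Then
$(B,H)$ is a represented ring that contains $A$ and $y$. There is
$y^\dagger\in B$ with $y^\dagger y=e$ and $yy^\dagger=f$.
\end{proposition}

\begin{proof}
Clearly $B$ is a countable ring that contains $\Lambda$. Let $t\in B$ have
graph $\Gamma$, and let $W$ be the second projection of $\Gamma^\perp$. If
$x\perp W$, then $(0,x)\in\Gamma^{\perp\perp}=\Gamma$, so $x=0$. As $W$ is
definable, Lemma~\ref{L:Split} gives $W=H$. This says that $t$ has an
adjoint. Its graph is obtained from $\Gamma^\perp$ by exchanging the
coordinates and changing a sign, so $t^*\in B$.

By Lemma~\ref{L:Split} again, the conditions $w\perp\ker t$ and
$x-tw\perp\im t$ define a map $t^\dagger\colon x\mapsto w$ in $B$. It
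satisfies $tt^\dagger t=t$. For $t=y$ it has the stated properties.
\end{proof}

We call $(B,H)$ a \emph{generic extension} of $(A,V)$ \emph{along} $(e,f)$.
We show next that it depends only on finitary information about $V$.

By an \emph{$A$-module} we mean a Euclidean space on which $A$ acts
unitally by operators, compatibly with the involution. Write $V\approx V'$
if the following holds, and also holds with $V$ and $V'$ exchanged: for
every finite $\Phi\subseteq A$ and all $x_1,\dots,x_n\in V$, there are
$x'_1,\dots,x'_n\in V'\otimes\Omega$ such that
\[
\ip{ax_i}{x_j}=\ip{ax'_i}{x'_j}\qquad
\text{for all }a\in\Phi\text{ and all }i,j.
\]
The following facts are immediate from
$\Omega\otimes\Omega\cong\Omega\oplus\Omega\cong\Omega$. The relation
$\approx$ is an equivalence relation. It is compatible with finite direct
sums, and a nonempty, at most countable sum of copies of $V$ is equivalent
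to $V$. If $V\approx V'$, then $V^n\approx V'^n$ over $\MM_n(A)$. Also
$pV\approx pV'$ over any $*$-subring of $A$ with unit $p$.

\begin{definition}
Let $(A,V)$ and $(C,U)$ be represented rings. A $*$-homomorphism
$\varphi\colon A\to C$, not necessarily unital, is \emph{admissible} if
$\varphi(1)U\approx V$ as $A$-modules.
\end{definition}

Admissible maps are injective. They are closed under composition, and under
finite nonempty sums of maps whose values at $1$ are orthogonal. The
inclusion of a represented ring into a generic extension is admissible.

\begin{lemma}\label{L:Transfer}
Let $\varphi\colon(A,V)\to(C,U)$ be admissible. Let $B$ be a generic
extension of $A$ along $(e,f)$, and let $D$ be a generic extension of $C$
along $(\varphi(e),\varphi(f))$. Then $\varphi$ extends to an admissible
map $\psi\colon B\to D$.
\end{lemma}

\begin{proof}
Let $y$ and $y'$ be the two links. Put $H=V\otimes\Omega$ and
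$H'=\varphi(1)U\otimes\Omega$. The operator $y'$ leaves the orthogonal
summand $H'$ invariant, and so do all $C$-linear maps. Pencils and germs
for $(A,H')$ are also pencils and germs for $(C,U\otimes\Omega)$. Hence
$y'$ restricts to a generic link for $A$ on $H'$.

We first prove the following statement.
\begin{itemize}
\item[$(*)$] Let $x_1,\dots,x_n\in H$ satisfy a finite homogeneous linear
system whose coefficients are polynomial expressions in $y$, $y^*$, and
elements of $A$. Then the same system, with $y'$ for $y$, has a solution
$x'_1,\dots,x'_n\in H'$ with the same Gram matrix. The same holds with $H$
and $H'$ exchanged.
\end{itemize}
By adding unknowns, we may assume that every equation is of one of the
forms
\[
\sum_ia_ix_i=0\ \ (a_i\in A),\qquad yx_i=x_j,\qquad y^*x_i=x_j.
\]
We may also assume that each equation of the second form is accompanied by
$ex_i=x_i$, and each one of the third form by $fx_i=x_i$. Whether an
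equation of the first form holds is determined by the numbers
$\ip{a_j^*a_ix_i}{x_j}$, because the form is definite. Since $H\approx H'$
and $H'\otimes\Omega\cong H'$, there are $x'_i\in H'$ with the same Gram
matrix as the $x_i$ that satisfy the equations of the first form. They have
the same linear dependencies over $\QQ$ as the $x_i$. So the other
equations prescribe a germ in $H'$. By (G2), after moving the $x'_i$ by an
$A$-linear isometric embedding, $y'$ extends this germ. The converse is
symmetric, and $(*)$ is proved.

Let $t\in B$, and choose a system that defines its graph. The same system
defines a subspace $\Gamma'$ of $H'^2$. By $(*)$, $\Gamma'$ contains no
$(0,x)$ with $x\neq0$. By \eqref{Eq:Dual}, the orthogonal complements of
the domains of $t$ and of $\Gamma'$ are defined by the same system. The
first is zero, so by $(*)$ the second is zero. By Lemma~\ref{L:Split},
$\Gamma'$ is therefore the graph of a map $t'\colon H'\to H'$. Extending
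$t'$ by zero on $H'^\perp$ gives an element $\psi(t)$ of $D$.

Consider a relation $t_1=t_2$, $t_1+t_2=t_3$, $t_1t_2=t_3$, or $t_1^*=t_2$.
Its failure for the primed maps is witnessed by the Gram matrix of a
solution of a finite system. By $(*)$ it would then fail in $B$ as well.
Hence $\psi$ is a well-defined $*$-homomorphism, and it extends $\varphi$.
Finally, apply $(*)$ to given vectors $x_i$, their images under finitely
many $t\in B$, and the auxiliary unknowns of the defining systems. This
shows that $H\approx H'$ over $B$.
\end{proof}

\section{Amalgamation of generic hulls}\label{S:Amalg}

A \emph{tower} over $(A,V)$ is a sequence of represented rings $(A_k,V_k)$
that starts with $(\MM_n(A),V^n)$, for some $n\geq1$, and in which each
further term is a generic extension of the preceding one. We embed $A$ into
$A_0$ diagonally, and $V_k$ into $V_{k+1}=V_k\otimes\Omega$ by tensoring
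with the first basis vector. Then $(\bigcup_kA_k,\bigcup_kV_k)$ is a
represented ring, the \emph{limit} of the tower. As an $A_k$-module its
space is a countable sum of copies of $V_k$. So the inclusions of $A$ and
of each $A_k$ into the limit are admissible.

\begin{definition}
The limit is a \emph{generic hull} of $(A,V)$ if, for each of its nonzero
projections $p$, some step of the tower is along $(p,1)$.
\end{definition}

Only countably many projections appear in a tower, so generic hulls exist
by the usual bookkeeping. \emph{Every generic hull is a simple ring}: a
nonzero ideal contains a nonzero projection $p$, and $1=ypy^\dagger$ for
the corresponding link.

A finite nonempty product of represented rings is represented on the direct
sum of their spaces.

\begin{proposition}\label{P:Amalg}
Let $\varphi_i\colon A_i\to C$, for $i$ in a finite set $I$, be admissible
maps such that the $\varphi_i(1)$ are orthogonal with sum $1$. Let
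$(I_j)_{j\in J}$ be a finite family of nonempty sets with union $I$, and
let $B_j$ be a generic hull of $\prod_{i\in I_j}A_i$.

Then there are a generic hull $D$ of $C$ and admissible maps
$\psi_j\colon B_j\to D$ such that the $\psi_j(1)$ are orthogonal with sum
$1$ and
\begin{equation}\label{Eq:Amalg}
\varphi_i(a)=\sum_{j\,:\,i\in I_j}\psi_j(a)\qquad
\text{for all }i\in I\text{ and }a\in A_i.
\end{equation}
\end{proposition}

\begin{proof}
Let $(B_{j,k})_k$ be the tower of $B_j$, starting with matrices of size
$n_j$. Put $n=\prod_jn_j$ and $r=|J|$, and let
$\kappa_j\colon\MM_{n_j}(\QQ)\to\MM_n(\QQ)$ be the unital block diagonal
embedding. For each $i$, choose orthogonal diagonal projections
$q_{ij}\in\MM_r(\QQ)$ with $\sum_jq_{ij}=1$, such that $q_{ij}\neq0$
exactly when $i\in I_j$.

We begin the tower over $C$ with
$D_0=C\otimes\MM_r(\QQ)\otimes\MM_n(\QQ)$. Define $\psi_j$ on $B_{j,0}$ by
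\[
\psi_j(a\otimes x)=\varphi_i(a)\otimes q_{ij}\otimes\kappa_j(x)
\qquad(i\in I_j,\ a\in A_i,\ x\in\MM_{n_j}(\QQ)).
\]
These maps are admissible, by the properties of $\approx$ listed in
Section~\ref{S:Gen}. The $\psi_j(1)$ are orthogonal with sum $1$, and
\eqref{Eq:Amalg} holds.

Suppose that $D_l$ has been constructed, and that each $\psi_j$ is defined
and admissible on some $B_{j,k}$, with values in $D_l$. We allow two kinds
of steps. In the first, we choose $j$ and let $(e,f)$ be the pair along
which $B_{j,k+1}$ extends $B_{j,k}$. We take for $D_{l+1}$ a generic
extension along $(\psi_j(e),\psi_j(f))$, and extend $\psi_j$ to $B_{j,k+1}$
by Lemma~\ref{L:Transfer}. In the second, we take for $D_{l+1}$ a generic
extension along $(p,1)$, for a nonzero projection $p\in D_l$. In both
cases, the maps that are not extended remain admissible as maps into
$D_{l+1}$.

Arrange the steps so that each $j$ is chosen infinitely often and each
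nonzero projection is eventually treated. The limit $D$ is a generic hull
of $C$, and each $\psi_j$ is defined on all of $B_j$. It is admissible
because every finite subset of $B_j$ lies in some $B_{j,k}$.
\end{proof}

\section{Lifting semilattice homomorphisms by $*$-regular rings}
\label{S:Lift}

Fix a distributive \jzu-semilattice $S$. A \emph{labelled ring} is a finite
product $R=\prod_iR_i$ of simple represented rings, together with
\emph{labels} $s_i\in S$ whose join is $1$. The ideals of $R$ are its
subproducts. Taking joins of labels therefore defines a \jzu-homomorphism
$\sigma_R\colon\Idc R\to S$.

A \emph{morphism} $\varphi\colon R\to R'$ of labelled rings is a unital
$*$-homomorphism such that each component $R_i\to R'_j$ is zero or
admissible, and $\sigma_{R'}\circ\Idc\varphi=\sigma_R$. The last condition
says that $s_i$ is the join of the labels of those $R'_j$ into which $R_i$
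maps nontrivially. Morphisms are closed under composition.

Let $D$ be a finite distributive \jzu-subsemilattice of $S$ that contains
the labels of $R$. Every join-irreducible $q\in D$ is join-prime in $D$, so
it lies below some label. Let $R'_q$ be a generic hull of
$\prod_{q\leq s_i}R_i$, and give it the label $q$. The natural map
$\chi\colon R\to R'=\prod_qR'_q$ is a morphism, which we call
\emph{generic over $D$}. The range of $\sigma_{R'}$ is $D$, and
\begin{equation}\label{Eq:Ker}
(\Idc\chi)(\mathfrak a)=\prod_{q\leq\sigma_R(\mathfrak a)}R'_q
\qquad\text{for all }\mathfrak a\in\Idc R.
\end{equation}

\begin{lemma}\label{L:Square}
Let $\varphi\colon R\to C$ be a morphism and let $\chi\colon R\to R'$ be a
generic morphism. Then there are a generic morphism $\chi'\colon C\to C'$
and a morphism $\psi\colon R'\to C'$ with $\psi\chi=\chi'\varphi$.
\end{lemma}

\begin{proof}
By Pudl\'ak's lemma, choose a finite distributive \jzu-subsemilattice $D$
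of $S$ that contains the labels of $R$, $R'$, and $C$. Let $q\in D$ be
join-irreducible. Let $I$ and $J$ index the factors of $R$ and of $R'$
whose labels lie above $q$. Let $C_{(q)}$ be the product of the factors of
$C$ whose labels lie above $q$.

Since $q$ is join-prime, $R_i$ maps nontrivially into $C_{(q)}$ exactly
when $i\in I$, and the map is then admissible. For $j\in J$, the ring
$R'_j$ is a generic hull of a product $\prod_{i\in I_j}R_i$. Again because
$q$ is join-prime, $I=\bigcup_{j\in J}I_j$.

Proposition~\ref{P:Amalg} gives a generic hull $C'_q$ of $C_{(q)}$ and
admissible maps $R'_j\to C'_q$ for $j\in J$. For $j\notin J$ we take the
zero map. Letting $q$ vary, we obtain a morphism $\chi'$ that is generic
over $D$, and a unital $*$-homomorphism $\psi\colon R'\to\prod_qC'_q$.
Every element of $D$ is the join of the join-irreducibles below it, so
$\psi$ is a morphism. The equality $\psi\chi=\chi'\varphi$ is
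\eqref{Eq:Amalg}.
\end{proof}

The passage from squares to cardinality $\aleph_1$ follows the scheme of
\cite{Do,Hu,W00}. We only have to check that one side of each square is
generic.

\begin{theorem}\label{T:Lift}
Let $A$ be a unital locally matricial $\QQ$-algebra of at most countable
dimension, let $S$ be a distributive \jzu-semilattice with
$|S|\leq\aleph_1$, and let $\xf\colon\Idc A\to S$ be a \jzu-homomorphism.
Then there are a unital $*$-regular $\QQ$-algebra $R$, a unital
homomorphism $f\colon A\to R$, and an isomorphism
$\sigma\colon\Idc R\to S$ such that $\sigma\circ\Idc f=\xf$.
\end{theorem}

\begin{proof}
Write $A$ as the direct limit of a sequence of matricial algebras $A_n$
with unital block diagonal transition maps. Represent each factor
$\MM_d(\QQ)$ on $\QQ^d$. Label it by the value of $\xf$ at the ideal of $A$
that it generates. The transition maps are then morphisms of labelled
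rings.

Let $S=\{d_\alpha\mid\alpha<\omega_1\}$. We construct an increasing chain
of direct systems of labelled rings $R_t$, indexed by countable directed
sets $T_\alpha$, for $\alpha<\omega_1$. The system on $T_0$ is $(A_n)_n$.
At limit stages we take unions.

Given $T_\alpha$, choose a cofinal sequence $t_0\leq t_1\leq\cdots$ in it.
We add new indices $u_0<u_1<\cdots$, and for $t\in T_\alpha$ we put $t<u_n$
exactly when $t\leq t_n$. Let $R_{t_0}\to R_{u_0}$ be generic over a
subsemilattice that contains $d_\alpha$. Given a generic morphism
$R_{t_n}\to R_{u_n}$, Lemma~\ref{L:Square} provides a commutative square
\[
\begin{array}{ccc}
R_{u_n}&\longrightarrow&R_{u_{n+1}}\\
\uparrow&&\uparrow\\
R_{t_n}&\longrightarrow&R_{t_{n+1}}
\end{array}
\]
whose right side is generic. For $t\leq t_n$, define $R_t\to R_{u_n}$
through $R_{t_n}$. Since the squares commute, this gives a direct system on
$T_{\alpha+1}=T_\alpha\cup\{u_n\mid n<\omega\}$.

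Let $R$ be the direct limit of the whole system. It is $*$-regular, being a
direct limit of $*$-regular rings. The inclusion of $T_0$ gives
$f\colon A\to R$. The maps $\sigma_{R_t}$ induce a homomorphism
$\sigma\colon\Idc R\to S$ with $\sigma\circ\Idc f=\xf$, and every
$d_\alpha$ is in its range. Every index lies below the domain of a generic
morphism of the system. By \eqref{Eq:Ker}, that morphism identifies any two
ideals with the same image in $S$. Hence $\sigma$ is one-to-one.
\end{proof}

By \cite[Example~8.1]{TW}, one cannot ask for $R$ to be locally matricial
here, even for $S$ with four elements.

\begin{theorem}\label{T:Rep}
Every distributive \jz-semilattice $S$ with at most $\aleph_1$ elements is
isomorphic to $\Idc R$ for a $*$-regular $\QQ$-algebra $R$, which is unital
if $S$ has a largest element.
\end{theorem}

\begin{proof}
If $S$ has a largest element, apply Theorem~\ref{T:Lift} with $A=\QQ$.
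Otherwise adjoin a new largest element, which preserves distributivity, and
represent $S\cup\{1\}$ by a ring $R'$. Let $R$ be the union of the compact
ideals of $R'$ that correspond to elements of $S$. This ideal is generated
by projections, so it is closed under the involution, and it is
$*$-regular. As $R$ is regular, its ideals are the ideals of $R'$ that it
contains. Thus $\Idc R\cong S$.
\end{proof}

The principal right ideals of a unital $*$-regular ring $R$ form a modular
ortholattice $L$, with $(pR)^\perp=(1-p)R$ for projections $p$. We have
$\Conc L\cong\Idc R$ by \cite[Corollary~4.4]{W99}. As in every orthomodular
lattice, the lattice congruences of $L$ preserve the orthocomplementation.
So we obtain the following.

\begin{corollary}\label{C:MOL}
Every distributive algebraic lattice with compact unit and at most
$\aleph_1$ compact elements is isomorphic to the congruence lattice of a
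modular ortholattice.
\end{corollary}

Applying Theorem~\ref{T:Rep} to the semilattice of Theorem~\ref{T:W04}
gives a further consequence.

\begin{corollary}
There is a unital $*$-regular ring whose ideal lattice is not isomorphic to
that of any regular ring of finite stable rank.
\end{corollary}

\section{Matricial $*$-algebras without a $*$-regular amalgam}\label{S:Ex}

Genericity cannot be dropped from Lemma~\ref{L:Square}. The diagram below
was used in \cite[Example~3.3]{W00} to rule out finite-dimensional
amalgams.

\begin{example}
Embed $\QQ^2$ into $\MM_2(\QQ)$ by $(x,y)\mapsto\operatorname{diag}(x,y)$,
and into $\MM_3(\QQ)$ by $(x,y)\mapsto\operatorname{diag}(x,x,y)$. These
two algebras have no unital $*$-homomorphisms into a nonzero $*$-regular
ring that agree on $\QQ^2$.
\end{example}

\begin{proof}
Otherwise, let $u_{ij}$ and $v_{ij}$ be the images of the matrix units.
Then $u_{11}=v_{11}+v_{22}$ and $u_{22}=v_{33}$. The element
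$x=v_{13}u_{21}+u_{22}$ satisfies $x^*x=1$ and $xx^*=1-v_{22}\neq1$. This
contradicts the theorem of Ara and Menal \cite{AM}.
\end{proof}

The same theorem explains why the links of Section~\ref{S:Links} cannot be
required to be partial isometries.

\section{Open problems}

Theorem~\ref{T:Dim} identifies the obstruction in cardinality $\aleph_1$,
but it refers to a monoid lying over the semilattice.

\begin{problem}\label{Pb:Int}
Express the conditions of Theorem~\ref{T:Dim} by a uniform refinement
property of $S$, such as the necessary condition found in \cite{W04}.
\end{problem}

The bound $\aleph_1$ enters the implication (4)$\Rightarrow$(1) of that
theorem only through the existence of a V-measure.

\begin{problem}
Does (4)$\Rightarrow$(1) hold in every cardinality?
\end{problem}

By Theorem~\ref{T:Rep}, a counterexample to the next question needs at
least $\aleph_2$ compact ideals.

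\begin{problem}
Is the ideal lattice of every regular ring isomorphic to that of a
$*$-regular ring?
\end{problem}

Our construction uses both the countability and the ordering of $\QQ$.

\begin{problem}
Does Theorem~\ref{T:Rep} hold for complex $*$-algebras? Does it hold in
positive characteristic?
\end{problem}

\end{document}
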